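# A direct proof of the classification of exact module categories over $\operatorname{Rep}u_q(\mathfrak{sl}_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura, Shibata and Shimizu classified the indecomposable exact module categories over $\operatorname{Rep}u_q(\mathfrak{sl}_2)$ for $q$ of odd order. We give a short proof that works with $u_q(\mathfrak{sl}_2)$ itself. It needs no associated graded Hopf algebra, no classification of coideal subalgebras and no cocycle deformation. The main step is a dimension bound obtained from two commuting nilpotent operators.

## 1. The theorem

Let $\Bbbk$ be an algebraically closed field containing a root of unity $q$ of odd order $N>1$. Put $\omega=q^2$, which also has order $N$. The Hopf algebra $H=u_q(\mathfrak{sl}_2)$ is generated by $K$, $x=(q-q^{-1})K^{-1}E$ and $y=F$, with

$$K^N=1,\quad x^N=y^N=0,\quad Kx=\omega xK,\quad Ky=\omega^{-1}yK,\quad xy-\omega yx=1-K^{-2},$$

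$$\Delta(K)=K\otimes K,\qquad \Delta(w)=w\otimes1+K^{-1}\otimes w\quad(w\in\Bbbk x+\Bbbk y).$$

It has the basis $y^jK^nx^i$ $(0\le i,j,n<N)$. It is pointed, and its grouplike elements are the powers of $K$.

Modules and comodules are left ones. They, and all algebras, are finite-dimensional unless stated otherwise. Coactions are written $\delta(a)=a_{-1}\otimes a_0$. For a comodule algebra $A$, the category $\operatorname{Rep}A$ is a module category over $\operatorname{Rep}H$: the object $U\triangleright M$ is $U\otimes M$, with $A$ acting through $\delta$. A finite module category is *exact* if $U\triangleright M$ is projective whenever $U$ is.

Let $D_N(T,c)$ be the Dickson polynomial, defined by $D_N(u+v,uv)=u^N+v^N$. It is monic of degree $N$ in $T$, and

$$D_N(T,0)=T^N,\qquad D_N(\lambda T,\lambda^2c)=\lambda^ND_N(T,c).$$

Let $r$ be a positive divisor of $N$ and put $d=N/r$. Let $\alpha,\beta,\xi,\zeta,\eta\in\Bbbk$, with $(\alpha,\beta)\neq(0,0)$ and with $\eta=0$ unless $r=N$. Define five families of algebras.

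| Family | Algebra | Generators | Relations |
|---|---|---|---|
| $\mathscr F_0$ | $\mathscr A_0(r)$ | $G$ | $G^r=1$ |
| $\mathscr F_1$ | $\mathscr A_1(r;\xi)$, $r>1$ | $G,X$ | $G^r=1,\ GX=\omega^dXG,\ X^N=\xi$ |
| $\mathscr F_2$ | $\mathscr A_2(r;\zeta)$, $r>1$ | $G,Y$ | $G^r=1,\ GY=\omega^{-d}YG,\ Y^N=\zeta$ |
| $\mathscr F_3$ | $\mathscr A_3(r;\xi,\zeta,\eta)$ | $G,X,Y$ | those of the two preceding rows, and $XY-\omega YX=1-\eta G^{-2}$ |
| $\mathscr F_4$ | $\mathscr A_4(\alpha,\beta;\xi)$ | $W$ | $D_N\bigl(W,\frac{\alpha\beta}{1-\omega}\bigr)=\xi$ |

The coactions are given by

$$\begin{aligned}\delta(G)&=K^d\otimes G,&\delta(X)&=x\otimes1+K^{-1}\otimes X,\\ \delta(Y)&=y\otimes1+K^{-1}\otimes Y,\quad&\delta(W)&=(\alpha x+\beta y)\otimes1+K^{-1}\otimes W.\end{aligned}\tag{1}$$

Let $\mathscr F$ be the union of the five families.

**Theorem 1.** *The members of $\mathscr F$ are comodule algebras. Up to equivalence, the indecomposable exact module categories over $\operatorname{Rep}H$ are precisely the categories $\operatorname{Rep}A$ with $A\in\mathscr F$.*

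*Members of different families give inequivalent module categories. Two members of the same family give equivalent module categories if and only if:*

- *in $\mathscr F_0,\mathscr F_1,\mathscr F_2$, their parameters are equal;*
- *in $\mathscr F_3$, $(r',\xi',\zeta',\eta')=(r,\xi,\zeta,q^{2k}\eta)$ for some $k\in\mathbb Z$;*
- *in $\mathscr F_4$, $(\alpha',\beta',\xi')=(\lambda q^{2k}\alpha,\lambda q^{-2k}\beta,\lambda^N\xi)$ for some $k\in\mathbb Z$ and $\lambda\in\Bbbk^\times$.*

### Previous work

Etingof and Ostrik [EO] introduced exact module categories and classified them for Taft algebras. Andruskiewitsch and Mombelli [AM] reduced the problem for a general Hopf algebra to one about comodule algebras. Mombelli [Mo] developed a lifting method for pointed Hopf algebras and applied it to $\operatorname{gr}H$. García Iglesias and Mombelli [GM] gave an equivalence criterion in the pointed case.

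Theorem 1, in characteristic zero, is the main theorem of Nakamura, Shibata and Shimizu [NSS]. Theirs is the only earlier proof I know. It has four stages:

1. Transfer right $H$-simplicity to the associated graded algebra, using theorems of Skryabin.
2. Invoke Shimizu and Sugitani's classification [SS] of the coideal subalgebras of $\operatorname{gr}H$.
3. Determine the liftings of these subalgebras and the equivalences between them.
4. Deform each lifting by an explicit Hopf 2-cocycle. For $\mathscr F_4$ this requires an embedding into $H$ and the computation of a minimal polynomial.

### What is new

The contribution here is the proof. We attach to each relevant comodule algebra $A$ a divisor $r$ of $N$ and a subspace $V\subseteq\Bbbk x+\Bbbk y$, and show by elementary linear algebra that

$$\dim A\le rN^{\dim V}.$$

Short computations then find inside $A$ a member of $\mathscr F$ of exactly this dimension. This removes stages 1, 2 and 4. The Dickson relation comes from one eigenvector computation that covers all parameters at once. The proof also makes no assumption on the characteristic.

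The reduction to comodule algebras is known, but Section 7 gives it a short proof too. As a result, neither Skryabin's theorems nor the exactness theorem of [CSZ], both used in [NSS], is needed. Beyond textbook algebra, we quote only two foundational facts from [EO], stated in Section 7.

## 2. Reduction to comodule algebras

An element $m$ of a comodule *has weight $g$* if $\delta(m)=g\otimes m$, where $g$ is grouplike. A *weight vector* is a nonzero element that has a weight. Over a pointed Hopf algebra, every nonzero comodule contains a weight vector.

Call a nonzero comodule algebra an *$H$-division algebra* if all its weight vectors are invertible. For pointed $H$, this is the same as being right $H$-simple in the sense of [AM]. For a grouplike $g$, let $A^g$ be the algebra $A$ with the coaction $a\mapsto ga_{-1}g^{-1}\otimes a_0$.

**Proposition 2** (cf. [AM, Theorem 3.3], [GM, Theorem 4.2]). *Let $H$ be any finite-dimensional pointed Hopf algebra.*

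(a) *If $A$ is an $H$-division algebra, then $\operatorname{Rep}A$ is exact and indecomposable.*

(b) *Every indecomposable exact module category over $\operatorname{Rep}H$ is equivalent to one of these.*

(c) *For $H$-division algebras $A$ and $B$, the module categories $\operatorname{Rep}A$ and $\operatorname{Rep}B$ are equivalent if and only if $B\cong A^g$ as comodule algebras for some grouplike $g$.*

The proof is in Section 7. Until then, $H=u_q(\mathfrak{sl}_2)$.

## 3. The dimension bound

A *lift* of $w\in\Bbbk x+\Bbbk y$ in a comodule algebra is an element $W$ with

$$\delta(W)=w\otimes1+K^{-1}\otimes W.$$

Write $(i)_\omega=1+\omega+\dots+\omega^{i-1}$, and $a^{(i)}=a^i/(i)_\omega!$ for $0\le i<N$. If $ba=\omega ab$, the $q$-binomial formula gives

$$(a+b)^{(i)}=\sum_{i'+i''=i}a^{(i')}b^{(i'')},\qquad(a+b)^N=a^N+b^N.$$

Let $X,Y$ be lifts of $x,y$, and let $Z$ have weight $K^n$. Since $K^{-1}y=\omega yK^{-1}$ and $xK^{-1}=\omega K^{-1}x$, we obtain

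$$\delta\bigl(Y^{(j)}ZX^{(i)}\bigr)=\sum_{\substack{i'+i''=i\\ j'+j''=j}}y^{(j')}K^{n-i''-j''}x^{(i')}\otimes Y^{(j'')}ZX^{(i'')}.\tag{2}$$

Apply this to $H$ itself. The basis $e^n_{ij}=y^{(j)}K^{n+i+j}x^{(i)}$, where $n\in\mathbb Z/N$ and $0\le i,j<N$, satisfies

$$\Delta(e^n_{ij})=\sum_{\substack{i'+i''=i\\ j'+j''=j}}e^n_{i'j'}\otimes e^{\,n+i'+j'}_{i''j''}.\tag{3}$$

All coefficients in (3) equal $1$, which gives a simple description of comodules. Compare the quiver description for generic $q$ in [CZ] and the partial derivatives in [SS].

**Lemma 3.** *Every $H$-comodule $M$ has a grading $M=\bigoplus_{n\in\mathbb Z/N}M_n$ and commuting operators $s,t$ of degree $1$, with $s^N=t^N=0$, such that*

$$\delta(m)=\sum_{i,j}e^n_{ij}\otimes s^it^jm\qquad(m\in M_n).$$

*In particular, the elements of weight $K^n$ are those of $M_n\cap\ker s\cap\ker t$.*

*Proof.* Write $\delta(m)=\sum e^n_{ij}\otimes T^n_{ij}m$, and set $T^n_{ij}=0$ if $i\ge N$ or $j\ge N$. By (3), the comodule axioms say that $\sum_nT^n_{00}=\mathrm{id}$ and

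$$T^{n'}_{kl}\,T^n_{ij}=\begin{cases}T^n_{i+k,\,j+l}&\text{if }n'=n+i+j,\\0&\text{otherwise.}\end{cases}$$

Take $M_n=T^n_{00}M$, $s=\sum_nT^n_{10}$ and $t=\sum_nT^n_{01}$. ∎

Now let $A$ be an $H$-division algebra. We attach two invariants to it.

**The divisor $r=r(A)$.** The weights of the weight vectors of $A$ form a group $\langle K^d\rangle$, of order $r=N/d$. The elements of weight $1$ form a finite-dimensional division algebra, so they are scalars. Hence any two weight vectors of the same weight are proportional. Choose a weight vector $G$ of weight $K^d$, scaled so that $G^r=1$. Then

$$\operatorname{soc}A:=\ker s\cap\ker t$$

has the basis $1,G,\dots,G^{r-1}$.

**The subspace $V=V(A)$.** This is the space of those $w\in\Bbbk x+\Bbbk y$ that have a lift in $A$.

**Lemma 4.** $\dim A\le rN^{\dim V}$.

*Proof.* Let $M$ be one of $A$, $\ker s$, $\ker t$. It is graded, stable under $s$ and $t$, and contains $\operatorname{soc}A$.

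Suppose $M\ne\operatorname{soc}A$. Take a homogeneous element of $M\setminus\operatorname{soc}A$, and apply $s$ or $t$ for as long as the result stays outside $\operatorname{soc}A$. By nilpotence this process ends, at an element $a\in M_n\setminus\operatorname{soc}A$ with $sa,ta\in\operatorname{soc}A$. Thus $sa=\alpha b$ and $ta=\beta b$, where $b$ is a weight vector of weight $K^{n+1}$ and $(\alpha,\beta)\ne(0,0)$. By Lemma 3,

$$\delta(a)=K^n\otimes a+(\omega^{n+1}\alpha x+\beta y)K^{n+1}\otimes b.$$

So $ab^{-1}$ is a lift of $\omega^{n+1}\alpha x+\beta y$. The three choices of $M$ give

$$A\ne\operatorname{soc}A\Rightarrow V\ne0,\qquad\ker s\ne\operatorname{soc}A\Rightarrow y\in V,\qquad\ker t\ne\operatorname{soc}A\Rightarrow x\in V.$$

If an operator $f$ on a space $L$ satisfies $f^N=0$, then $\dim L\le N\dim\ker f$. There are now three cases.

- If $V=0$, then $A=\operatorname{soc}A$ has dimension $r$.
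- If $\dim V=1$, then $V$ omits $x$ or $y$. So $\ker t$ or $\ker s$ has dimension $r$, and $\dim A\le Nr$.
- If $\dim V=2$, then $\dim A\le N\dim\ker s\le N^2\dim(\ker s\cap\ker t)=N^2r$. ∎

## 4. The relations

The next lemma is used twice: to construct the members of $\mathscr F$, and to find them inside a given algebra.

**Lemma 5.** *In a comodule algebra of any dimension, let $G$ have weight $K^d$ and let $X,Y,W$ be lifts of $x$, $y$ and $w=\alpha x+\beta y$. Each assertion requires only the elements that occur in it.*

(i) *$GX-\omega^dXG$ and $GY-\omega^{-d}YG$ have weight $K^{d-1}$.*

(ii) *$XY-\omega YX-1$ has weight $K^{-2}$.*

(iii) *$D_N(W,c)$ has weight $1$, where $c=\alpha\beta/(1-\omega)$. In particular, $X^N$ and $Y^N$ have weight $1$.*

*Proof.* Part (i) follows from $K^dx=\omega^dxK^d$ and $K^dy=\omega^{-d}yK^d$. In (ii) the cross terms cancel, leaving

$$\delta(XY-\omega YX)=(1-K^{-2})\otimes1+K^{-2}\otimes(XY-\omega YX).$$

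For (iii), it suffices to prove the identity

$$D_N(w+TK^{-1},c)=D_N(T,c)\quad\text{in }H[T],\tag{4}$$

since we can then substitute $1\otimes W$ for the central variable $T$. We check (4) at the infinitely many values $T=u+v$, where $u\in\Bbbk^\times$ and $v=c/u$.

Put $\mu_n=u\omega^n+v\omega^{-n}$. Then

$$\prod_{n\in\mathbb Z/N}(T-\mu_n)=D_N(T,uv)-u^N-v^N.\tag{5}$$

Indeed, when $u,v$ are indeterminates, both sides are monic of degree $N$ with the $N$ distinct roots $\mu_n$.

Write $w+(u+v)K^{-1}=a+b$, where $a=\alpha x+uK^{-1}$ and $b=\beta y+vK^{-1}$. The $q$-binomial formula gives $a^N=u^N\neq0$ and $b^N=v^N$. Moreover,

$$ab-\omega ba=\alpha\beta(1-K^{-2})+(1-\omega)uvK^{-2}=(1-\omega)c.$$

Hence $z=b-ca^{-1}$ satisfies $az=\omega za$. It follows that $v^N=(z+ca^{-1})^N=z^N+v^N$, so $z^N=0$.

Since $a^N=u^N$, the space $H$ is spanned by elements $h$ with $ah=u\omega^nh$ for some $n$. As $a+b=a+ca^{-1}+z$, such an element satisfies

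$$(a+b-\mu_n)h=zh,\qquad a(zh)=u\omega^{n+1}zh.$$

Iterating $N$ times gives $\prod_k(a+b-\mu_k)\,h=z^Nh=0$. So the product is zero in $H$. By (5),

$$D_N(a+b,c)=u^N+v^N=D_N(u+v,c).$$

This proves (4). ∎

The splitting $a+b$ and formula (5) are taken from [NSS], which follows [SS]. The argument with $z$ proves a form of the Chebyshev identity for $q$-commuting variables of Bonahon and Wong [BW]; see also [LP].

## 5. The listed algebras

**Lemma 6.** *Each $A\in\mathscr F$ is an $H$-division algebra. Its invariant $r(A)$ is its parameter $r$, taken to be $1$ in $\mathscr F_4$. Its dimension is $rN^e$, where $e$ is the number of its generators other than $G$.*

*Proof.* **The coaction.** Formulas (1) make the free algebra on the generators a comodule algebra. Write $G^{N-2}$ for $G^{-2}$; this term occurs only when $r=N$. By Lemma 5, each defining relator has a weight. So the relators generate an ideal that is a subcomodule, and the coaction descends to $A$.

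**Bases in $\mathscr F_0,\dots,\mathscr F_3$.** Put $f=1-\eta G^{N-2}$. Let $\Lambda$ be the infinite-dimensional algebra with generators $G,X,Y$ and relations

$$GY=\omega^{-1}YG,\qquad XG=\omega^{-1}GX,\qquad XY=\omega YX+f.$$

The only overlap of these rewriting rules is $XGY$, and both reductions give $\omega^{-1}(YGX+Gf)$. By the diamond lemma (give $X,Y$ degree $N$ and $G$ degree $1$), the monomials $Y^jG^mX^i$ form a basis of $\Lambda$.

The elements $G^N,X^N,Y^N$ are central. The only commutators that need checking are

$$X^NY-YX^N=\sum_{i=0}^{N-1}\omega^{-1-i}X^ifX^{N-1-i},\qquad XY^N-Y^NX=\sum_{i=0}^{N-1}\omega^iY^ifY^{N-1-i}.$$

Both vanish, because $\sum_i\omega^i=\sum_i\omega^{-i}=0$.

So $\Lambda$ is free over the central subalgebra $\Bbbk[G^N,X^N,Y^N]$ on the monomials with $0\le i,j,m<N$. These monomials therefore form a basis of $\mathscr A_3(N;\xi,\zeta,\eta)$.

Every other $A$ in these four families is spanned by the monomials $Y^jG^mX^i$ in its generators, with $m<r$ and $i,j<N$. They are independent, because $G\mapsto G^d$, $X\mapsto X$, $Y\mapsto Y$ defines an algebra map to some $\mathscr A_3(N;\xi,\zeta,0)$ that sends them to distinct basis elements.

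**Weight vectors in $\mathscr F_0,\dots,\mathscr F_3$.** By (2), the injective linear map

$$A\to H,\qquad Y^jG^mX^i\mapsto y^jK^{dm}x^i,$$

is a comodule map. In $H$, the equation $\Delta(h)=g\otimes h$ forces $h=\varepsilon(h)g$. So the weight vectors of $A$ are the nonzero multiples of the $G^m$, which are invertible.

**The family $\mathscr F_4$.** Here $1,W,\dots,W^{N-1}$ is a basis. Let $p=W^n+\gamma W^{n-1}+\cdots$ with $0<n<N$. The coefficient of $W^{n-1}$ in $\delta(p)$ is

$$\bigl((n)_{\omega^{-1}}\alpha x+(n)_\omega\beta y+\gamma\bigr)K^{1-n}.$$

This is not a multiple of a grouplike element. So the only weight vectors are the nonzero scalars. ∎

## 6. Proof of Theorem 1

By Proposition 2 and Lemma 6, two tasks remain. We must show that every $H$-division algebra is isomorphic to a member of $\mathscr F$, and we must decide when $A'\cong A^g$ for $A,A'\in\mathscr F$.

### The list is complete

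Let $A$ be an $H$-division algebra, with $r,d,G,V$ as in Section 3.

*If $r>1$, then $V$ is $0$, $\Bbbk x$, $\Bbbk y$ or $\Bbbk x+\Bbbk y$.* Indeed, if $W$ lifts $w$, then $GWG^{-1}$ lifts $K^dwK^{-d}$. So $V$ is stable under conjugation by $K^d$. Its eigenvalues $\omega^d$ on $x$ and $\omega^{-d}$ on $y$ are distinct, because $\omega^d$ has odd order $r>1$.

*If $x\in V$, then $x$ has exactly one lift $X$ with $GX=\omega^dXG$.* Two lifts of the same element differ by an element of weight $K^{-1}$.

- If $r<N$, neither $K^{-1}$ nor $K^{d-1}$ lies in $\langle K^d\rangle$. So lifts are unique, and the relation holds by Lemma 5(i).
- If $r=N$, the lifts of $x$ are the elements $X=X_0+\lambda G^{-1}$, for one fixed lift $X_0$. Then $GX-\omega XG=(GX_0-\omega X_0G)+(1-\omega)\lambda$. This is a scalar by Lemma 5(i), and it vanishes for exactly one $\lambda$.

In the same way, if $y\in V$, then $y$ has exactly one lift $Y$ with $GY=\omega^{-d}YG$. Call these lifts *normalized*. They do not depend on the choice of $G$.

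Now choose elements of $A$ according to the following table, with $X$ and $Y$ normalized.

| Invariants | Elements | Family |
|---|---|---|
| $V=0$ | $G$ | $\mathscr F_0$ |
| $V=\Bbbk x$, $r>1$ | $G,X$ | $\mathscr F_1$ |
| $V=\Bbbk y$, $r>1$ | $G,Y$ | $\mathscr F_2$ |
| $V=\Bbbk x+\Bbbk y$ | $G,X,Y$ | $\mathscr F_3$ |
| $V=\Bbbk(\alpha x+\beta y)\neq0$, $r=1$ | the lift $W$ of $\alpha x+\beta y$ | $\mathscr F_4$ |

By Lemma 5(iii), the elements $X^N$, $Y^N$ and $D_N(W,c)$ are scalars. By Lemma 5(ii), $XY-\omega YX-1$ is a multiple of $G^{-2}$ if $r=N$. It is zero if $r<N$, because $K^{-2}$ generates $\langle K\rangle$.

So the chosen elements satisfy the relations of some $A'$ in the indicated family, and we get a map of comodule algebras $A'\to A$. Its kernel is a subcomodule with no invertible element. By Lemma 6 it has no weight vector, so it is zero. Lemmas 6 and 4 give

$$\dim A'=rN^{\dim V}\ge\dim A.$$

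Hence $A\cong A'$.

### Equivalences

We have just shown that equality holds in Lemma 4. Comparing with Lemma 6, for $A\in\mathscr F$ the space $V(A)$ is spanned by the elements that its generators $X$, $Y$ or $W$ lift. So the isomorphism invariants $r(A)$ and $V(A)$ determine the family, as in the table.

Let $\varphi:A'\to A$ be an isomorphism of comodule algebras in $\mathscr F$. Then $A'$ and $A$ lie in the same family, and $r'=r$.

- In $\mathscr F_0,\dots,\mathscr F_3$, we have $\varphi(G')=\lambda G$ with $\lambda^r=1$. Uniqueness of normalized lifts gives $\varphi(X')=X$ and $\varphi(Y')=Y$, where these generators occur. These assignments respect the relations exactly when $\xi'=\xi$, $\zeta'=\zeta$ and $\eta'=\lambda^2\eta$. For $r=N$, the possible values of $\lambda^2$ are the $q^{2k}$. For $r<N$, we have $\eta=\eta'=0$.
- In $\mathscr F_4$, the equality $V(A')=V(A)$ gives $(\alpha',\beta')=\lambda(\alpha,\beta)$ with $\lambda\ne0$. Uniqueness of lifts gives $\varphi(W')=\lambda W$. By the homogeneity of $D_N$, this respects the relation exactly when $\xi'=\lambda^N\xi$.

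Conversely, under these conditions the same assignments define isomorphisms.

It remains to compute $A^g$ for $g=K^k$. In $\mathscr F_0,\dots,\mathscr F_3$, the assignment $G\mapsto G$, $X\mapsto\omega^{-k}X$, $Y\mapsto\omega^kY$ is an isomorphism $A\to A^g$. In $\mathscr F_4$,

$$\mathscr A_4(\alpha,\beta;\xi)^g=\mathscr A_4(\omega^k\alpha,\omega^{-k}\beta;\xi).$$

Proposition 2(c) now gives exactly the equivalences stated in Theorem 1. ∎

## 7. Proof of Proposition 2

In this section $H$ is any finite-dimensional pointed Hopf algebra, with antipode $S$. We quote two facts about an indecomposable exact module category $\mathcal M$ over $\operatorname{Rep}H$.

**(E1)** $\mathcal M$ is equivalent to $\operatorname{Rep}B$ for some comodule algebra $B$. Indeed, $\mathcal M$ is equivalent to the category of right modules over an algebra $R$ in $\operatorname{Rep}H$ [EO, Theorem 3.17]. These are the modules over the smash product $B=R^{\mathrm{op}}\#H^{\mathrm{cop}}$, as in [AM, Proposition 1.19].

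**(E2)** If $M,M'\in\mathcal M$ are simple, then $M'$ is a subquotient of $U\triangleright M$ for some $U$ ([EO, Lemma 3.8 and Proposition 3.9], or [EGNO, Proposition 7.7.2]).

A *Hopf module* over a comodule algebra $B$ is a $B$-module $P$ with a coaction $\delta:P\to H\triangleright P$ that is $B$-linear. Examples are $B$ itself, and $H\triangleright M$ with the coaction $\Delta\otimes\mathrm{id}$.

**Proof of (a).** Let $P$ be a nonzero Hopf module over an $H$-division algebra $A$, and let $p\in P$ be a weight vector of weight $g$. Since $\delta(ap)=a_{-1}g\otimes a_0p$, the submodule $Ap$ is a Hopf submodule, and the annihilator of $p$ is a subcomodule of $A$. The annihilator contains no invertible element, hence no weight vector, so it is zero. Thus

$$Ap\text{ is a Hopf submodule of }P,\text{ free with basis }p.\tag{6}$$

By induction on dimension, every Hopf module over $A$ is free. (This freeness is known; see [Na], which extends results of Radford, Takeuchi and Masuoka.)

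In particular, $H\triangleright M$ is free for every $M$, so $\operatorname{Rep}A$ is exact. Any nonzero direct summand of this module category contains some $H\triangleright M\ne0$. It therefore contains $A$, and hence every module. So $\operatorname{Rep}A$ is indecomposable.

**Proof of (b).** By (E1), we may take $\mathcal M=\operatorname{Rep}B$. Let $P$ be a nonzero Hopf module over $B$ of least dimension.

*The $B$-module $P$ is a projective generator.* For $U\in\operatorname{Rep}H$, the map $u\otimes p\mapsto p_{-1}u\otimes p_0$ is an isomorphism of $B$-modules

$$P^{\oplus\dim U}\cong U\triangleright P,$$

with inverse $u\otimes p\mapsto S^{-1}(p_{-1})u\otimes p_0$. Taking $U=H$, exactness shows that $P$ is projective. Also,

$$\operatorname{Hom}_B(P,U\triangleright M)\cong\operatorname{Hom}_B(U^*\triangleright P,M)\cong\operatorname{Hom}_B(P,M)^{\oplus\dim U}.$$

If the exact functor $\operatorname{Hom}_B(P,-)$ vanished on one simple module, then by (E2) it would vanish on all of them. This is impossible, so $P$ is a generator.

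*The algebra $A=\operatorname{End}_B(P)^{\mathrm{op}}$ is a comodule algebra.* The map $h\otimes p\mapsto(h\otimes1)\delta(p)$ is a bijection of $H\otimes P$, with inverse $h\otimes p\mapsto hS(p_{-1})\otimes p_0$. So for $a\in A$ there is a unique left $H$-linear endomorphism of $H\otimes P$ sending each $\delta(p)$ to $\delta(pa)$.

Likewise $H\otimes B=(H\otimes1)\delta(B)$, so this endomorphism sends $z\delta(p)$ to $z\delta(pa)$ for every $z\in H\otimes B$. It is therefore $H\otimes B$-linear. Since $\operatorname{End}_{H\otimes B}(H\otimes P)^{\mathrm{op}}=H\otimes A$, there is a unique $\delta(a)\in H\otimes A$ with

$$\delta(pa)=\delta(p)\,\delta(a)\qquad(p\in P).\tag{7}$$

By uniqueness, $\delta$ is an algebra map. Applying $\varepsilon\otimes\mathrm{id}$ to (7) shows that it is counital. The elements $(\Delta\otimes\mathrm{id})\delta(a)$ and $(\mathrm{id}\otimes\delta)\delta(a)$ act alike on $(\Delta\otimes\mathrm{id})\delta(P)$, which generates $H\otimes H\otimes P$ over $H\otimes H$. So $\delta$ is coassociative.

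*It is an $H$-division algebra.* If $a\in A$ is a weight vector, then by (7) $Pa$ is a nonzero Hopf submodule of $P$. By minimality $Pa=P$, so $a$ is invertible.

Finally, $P\otimes_A-:\operatorname{Rep}A\to\operatorname{Rep}B$ is an equivalence by Morita's theorem. As in [AM], it is a module functor through the maps

$$P\otimes_A(U\triangleright M)\to U\triangleright(P\otimes_AM),\qquad p\otimes(u\otimes m)\mapsto p_{-1}u\otimes(p_0\otimes m).$$

These are well defined by (7), and $B$-linear because $P$ is a Hopf module. Their inverses are $u\otimes(p\otimes m)\mapsto p_0\otimes(S^{-1}(p_{-1})u\otimes m)$. The module functor axioms are the comodule axioms for $P$.

**Proof of (c).** The identity functor $\operatorname{Rep}A\to\operatorname{Rep}A^g$ is a module equivalence, with structure maps $u\otimes m\mapsto gu\otimes m$.

Conversely, let $\Phi:\operatorname{Rep}A\to\operatorname{Rep}B$ be a module equivalence. The definition of a Hopf module uses only the action $\triangleright$ and the morphisms $\Delta,\varepsilon$ of $\operatorname{Rep}H$. So $\Phi$ induces an equivalence between the categories of Hopf modules. The Hopf module $A$ is simple, because a nonzero Hopf submodule contains an invertible element. Hence $P=\Phi(A)$ is a simple Hopf module over $B$, and $\operatorname{End}_B(P)^{\mathrm{op}}=A$.

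Writing $\rho$ for right multiplication, we have an identity of morphisms $A\to H\triangleright A$:

$$\delta\circ\rho_a=(\rho_{a_{-1}}\triangleright\rho_{a_0})\circ\delta.$$

Applying $\Phi$ shows that (7) holds in $P$.

Choose a weight vector $p\in P$, of weight $g$. By (6) and simplicity, $P=Bp$ is free with basis $p$. So $pa=\varphi(a)p$ defines an algebra isomorphism $\varphi:A\to B$. Applying $\delta$ to this equation gives

$$ga_{-1}\otimes\varphi(a_0)\,p=\varphi(a)_{-1}\,g\otimes\varphi(a)_0\,p.$$

Thus $\varphi$ is an isomorphism of comodule algebras $A^g\to B$. ∎

## References

[AM] N. Andruskiewitsch and J. M. Mombelli, *On module categories over finite-dimensional Hopf algebras*, J. Algebra 314 (2007), 383–418.

[BW] F. Bonahon and H. Wong, *Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations*, Invent. Math. 204 (2016), 195–243.

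[CSZ] K. Coulembier, M. Stroiński and T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.

[CZ] X.-W. Chen and P. Zhang, *Comodules of $U_q(sl_2)$ and modules of $SL_q(2)$ via quiver*, arXiv:math/0409159.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

[EO] P. Etingof and V. Ostrik, *Finite tensor categories*, Mosc. Math. J. 4 (2004), 627–654.

[GM] A. García Iglesias and M. Mombelli, *Representations of the category of modules over pointed Hopf algebras over $\mathbb S_3$ and $\mathbb S_4$*, Pacific J. Math. 252 (2011), 343–378.

[LP] T. T. Q. Lê and J. Paprocki, *On Kauffman bracket skein modules of marked 3-manifolds and the Chebyshev–Frobenius homomorphism*, arXiv:1804.09303.

[Mo] M. Mombelli, *Module categories over pointed Hopf algebras*, Math. Z. 266 (2010), 319–344.

[Na] D. Nakamura, *Freeness and divisibility for right $H$-simple left $H$-comodule algebras over a pointed Hopf algebra $H$*, arXiv:2607.24039.

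[NSS] D. Nakamura, T. Shibata and K. Shimizu, *Exact module categories over $\mathrm{Rep}(u_q(\mathfrak{sl}_2))$*, arXiv:2503.21265.

[SS] K. Shimizu and R. Sugitani, *Coideal subalgebras of quantum $SL_2$ at roots of unity*, arXiv:2410.10064.
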